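\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bb}{\bm b}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{\bf Quota Sampling as Entropy Calibration:\\ Sharp Error Rates and Doubly Robust Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop a limit theory for marginal quota sampling, in which volunteers are interviewed as they arrive unless one of their categories is full. The sample converges to the \emph{max-min calibration}, the infinite-order limit of R\'enyi entropy calibration. Its mean is consistent under an additive outcome model, but not under the multiplicative response model that justifies raking. Even when everyone responds, the residual-variance confidence interval undercovers for every non-additive outcome. With $n$ interviews and $J$ categories, the worst-case error has exact order $\min\{J^{3/2}n^{-1/2},(J/n)^{1/4}\}$ for two quota variables. For three or more it grows exponentially in $J$, and the law of large numbers fails with $2\log_2 n$ categories. When the categories close at distinct times, no estimator based on the unordered sample can remove the bias. The \emph{order of the interviews} suffices: it yields closed-form weights under which generalized entropy calibration gives doubly robust inference and attains the efficiency bound of the response model.
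\end{abstract}

\section{Introduction}

Quota sampling is a routine way of collecting data in opinion polling, market research and online opt-in panels. The survey fixes the number of interviews in each category of a few variables, such as sex, age and region, in proportion to known population margins. Volunteers are interviewed as they arrive, and a volunteer is turned away if any of his or her categories is already full. The resulting sample matches the margins exactly and is often analyzed without weights. Selection that matches known controls has been disputed since \citet{neyman1934}. Two questions are basic to that dispute: what the quota mean estimates when response is uneven, and how large its error is.

The existing theory follows two routes. The first conditions on the sample and relies on an outcome model \citep{smith1983,deville1991}. The second, also due to \citet{deville1991}, treats the sample as a simple random sample conditioned on meeting the quotas, and leads to a variance formula based on the residuals from an additive fit. The first route gives no guarantee when the outcome model fails. The second replaces the field procedure by a different design.

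Calibration weighting \citep{deville1992} is the natural tool for protecting against a wrong outcome model. Entropy calibration is doubly robust: it is consistent if either a linear outcome regression (OR) model or a response propensity (RP) model holds \citep{zhao2017}. \citet{chen2020} developed doubly robust inference for non-probability samples. \citet{kwon2025} gave a general framework, generalized entropy calibration (GEC), with one variance formula valid under both models. These results assume that units enter the sample independently, which is false under quotas. Moreover, calibration to the quota margins leaves a quota sample unchanged.

In this paper, we analyze the sequential procedure itself and extend doubly robust inference to it. To our knowledge, this is the first limit theory for that procedure without an outcome model. We first show that quota sampling is an extreme member of the GEC family. Its implicit RP model is a maximum of category effects, and it is inconsistent under the RP model of every smooth entropy once response depends on two quota variables. We derive its limit distribution, which is the normal law of the residual-variance formula plus an independent term that can be non-normal. We also determine how the error depends on the number of categories $J$. With two quota variables, the law of large numbers holds uniformly if and only if $J=o(n)$. With three or more, the threshold drops to the order $\log n$.

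We then ask what is needed to repair a quota sample. The unordered sample is not enough, whatever estimator is used. The order of the interviews is enough, without any record of the volunteers who were turned away. It determines product-limit weights, and GEC started from these weights is asymptotically normal with one variance estimator under either model.

Several ingredients come from other fields. Max-min fair allocation by progressive filling is classical in communication networks \citep{bertsekas1992}. \citet{mo2000} obtained it as a limit of power utilities, and \citet{afek1999} proved that its sensitivity to small changes can be exponential and is at most exponential. Our three-variable construction uses the same doubling idea, driven here by sampling noise. The passage from random arrivals to continuous filling has a counterpart in assignment problems \citep{che2010}. Greedy filling is known not to be uniform for random graphs with given degrees \citep{molloy2022}. For citizens' assemblies, \citet{do2021} studied the number of contacts the greedy rule needs, and \citet{flanigan2021} computed max-min fair lotteries from a fixed pool. Our weights adapt the estimators of \citet{lynden1971} and \citet{vardi1985} to truncation sets that are generated by the sample itself.

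Section \ref{sec:setup} gives the setup. Section \ref{sec:maxmin} identifies the limit of a quota sample. Section \ref{sec:prop} derives its limit distribution and the impossibility result. Section \ref{sec:order} develops doubly robust inference. Section \ref{sec:hd} treats a growing number of categories, Section \ref{sec:example} works out an example, and Section \ref{sec:conc} concludes. The proofs are in the supplementary material that follows the references.

\section{Quota sampling and calibration}\label{sec:setup}

\subsection{The sampling procedure}

Units are contacted one at a time, and their values of $(\bm X,Y,\delta)$ are independent and identically distributed (i.i.d.). Here $\bm X$ is a covariate vector, $Y$ is the study variable, and $\delta=1$ if the unit is willing to be interviewed. We call such a unit a \emph{volunteer}. We assume missingness at random, $\delta\perp Y\mid\bm X$, with $\pi(\bm x)=\PP(\delta=1\mid\bm X=\bm x)>0$. The target is $\theta=\E(Y)$.

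There are $K$ quota variables, with disjoint finite sets of categories $\mathcal J_1,\ldots,\mathcal J_K$ and $J=\sum_k|\mathcal J_k|$ categories in all. The covariates determine a \emph{cell} $Z\in\cZ=\mathcal J_1\times\cdots\times\mathcal J_K$. We write $j\in z$ if $j$ is one of the $K$ categories of cell $z$. Let
\[
P(z)=\PP(Z=z),\qquad Q(z)=\PP(Z=z\mid\delta=1).
\]
For a function $\nu$ on $\cZ$, let $A\nu$ be the vector of its margins, $(A\nu)_j=\sum_{z\ni j}\nu(z)$. The population margins $\bm p=AP$ are known, but $P$ and $Q$ are not. Products of functions on $\cZ$ are pointwise. A function is \emph{additive} if it has the form $\sum_{j\in z}\beta_j$.

\begin{condition}\label{c:pop}
$0\le Y\le1$, $P(z)>0$ for all $z\in\cZ$, and the quotas $n_j=np_j$ are integers.
\end{condition}

Category $j$ is open while it has fewer than $n_j$ interviews, and a cell is open while all its categories are open. A volunteer is interviewed if and only if his or her cell is open. As long as there are fewer than $n$ interviews, every quota variable has an open category, so some cell is open. The procedure therefore ends with $n$ interviews and all quotas met. Let $(\bm x_i,z_i,y_i)$ be the data of the $i$th interview, $\hat N_z$ the number of interviews in cell $z$, and $\bar y=n^{-1}\sum_i y_i$.

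Except in Section \ref{sec:order} we take $\bm X=Z$, and write $m(z)=\E(Y\mid Z=z)$ and $\sigma^2(z)=\Var(Y\mid Z=z)$. Except in Section \ref{sec:hd} the population is fixed as $n\to\infty$.

\subsection{Generalized entropy calibration}

\begin{condition}\label{c:G}
The entropy $G:(0,\infty)\to\mathbb R$ is twice continuously differentiable with $G''>0$, and $g=G'$ satisfies $g(0+)=-\infty$.
\end{condition}

For i.i.d.\ volunteers, the population version of GEC to the margins is
\begin{equation}\label{eq:gec}
\omega_Q=\argmin_{\omega>0}\Big\{\sum_zQ(z)G\{\omega(z)\}:\ A(Q\omega)=\bm p\Big\}.
\end{equation}
The constraint set is bounded and contains $P/Q$, and $g(0+)=-\infty$ keeps the minimizer away from zero. Hence $\omega_Q$ is the unique feasible $\omega$ for which $g(\omega)$ is additive. It is continuous in $Q$ by the implicit function theorem.

The calibrated mean $\sum_zQ\omega_Qm$ equals $\theta$ under the OR model, in which $m$ is additive. It also equals $\theta$ under the RP model for $G$, in which $g(P/Q)$ is additive. Note that $P/Q=\PP(\delta=1)/\pi$. Exponential tilting, $G(\omega)=\omega\log\omega-\omega$, gives raking and the multiplicative model $\pi(z)=\prod_{j\in z}\pi_j$.

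A quota sample already has margins $\bm p$. By Jensen's inequality, every entropy gives it unit weights, so every GEC estimator reduces to $\bar y$.

\section{Max-min calibration}\label{sec:maxmin}

Consider a deterministic version of the procedure. Each open cell $z$ gains mass at rate $Q(z)$, and category $j$ closes at the time $\tau_j$ when its mass reaches $p_j$. As in Section \ref{sec:setup}, every category closes in finite time. Cell $z$ closes at time $\omega^*(z)=\min_{j\in z}\tau_j$, so that
\begin{equation}\label{eq:maxmin}
A(Q\omega^*)=\bm p,\qquad \omega^*\in\cT:=\Big\{z\mapsto\min_{j\in z}t_j:\ \bm t\in\mathbb R^J\Big\}.
\end{equation}
We call $\omega^*$ the \emph{max-min calibration} and set $\nu^*=Q\omega^*$ and $\theta^*=\sum_z\nu^*m$.

The actual procedure satisfies a perturbed form of (\ref{eq:maxmin}). Let the volunteers arrive at the times of a Poisson process of rate $n$, which does not change the sample. Let $\hat\tau_j$ be the closing time of category $j$ and $\hat T(z)=\min_{j\in z}\hat\tau_j$. Then $\hat T\in\cT$ and
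\begin{equation}\label{eq:key}
A(Q\hat T)=\bm p-AW/n,\qquad W(z)=\hat N_z-nQ(z)\hat T(z),
\end{equation}
where each $W(z)$ is the terminal value of a martingale. The analysis thus reduces to the stability of (\ref{eq:maxmin}), which the following lemma provides.

\begin{lemma}\label{lem:stab}
Let $T,T'\in\cT$ and $\Delta=A\{Q(T-T')\}$. Then $\sum_zQ|T-T'|\le2^{J-1}\|\Delta\|_1$. If $K=2$, then $\sum_zQ|T-T'|\le J\|\Delta\|_1$. If $K=2$, $0\le T\le L$ and $T'\ge0$, then $\sum_zQ(T-T')_+^2\le L\|\Delta\|_1$.
\end{lemma}

In particular, (\ref{eq:maxmin}) has a unique solution.

\begin{theorem}\label{thm:limit}
Under Condition \ref{c:pop}, the following statements hold.
\begin{enumerate}
\item[(a)] $\hat T(z)\to\omega^*(z)$, $\hat N_z/n\to\nu^*(z)$ and $\bar y\to\theta^*$ in probability.
\item[(b)] The solution of (\ref{eq:gec}) for $G(\omega)=\omega^{-r}$ converges to $\omega^*$ as $r\to\infty$.
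\item[(c)] $\theta^*=\theta$ for every $\pi$ if and only if $m$ is additive. Also, $\theta^*=\theta$ for every $m$ if and only if $\pi(z)=\max_{j\in z}\pi_j$ for some numbers $\pi_j$.
\item[(d)] Suppose that the RP model holds for an entropy satisfying Condition \ref{c:G}, and that $\pi$ depends on at least two quota variables. Then $\theta^*\ne\theta$ for some $m$.
\end{enumerate}
\end{theorem}

\begin{remark}
Up to a constant factor, $\omega^{-r}$ is the R\'enyi entropy of order $\alpha=-r-1$ in Table 1 of \citet{kwon2025}. Quota sampling is therefore GEC of order $\alpha=-\infty$, and it is doubly robust in the sense of part (c). Its RP model, however, says that a unit's response probability is set by its most responsive category alone.
\end{remark}

\section{Statistical properties}\label{sec:prop}

\subsection{Limit distribution}

Let $m^\perp$ be the residual from the additive least squares fit to $m$ with weights $\nu^*$, and let
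\[
V_0=\sum_z\nu^*(z)\{\sigma^2(z)+m^\perp(z)^2\}.
\]
Let $s^2$ be the mean squared residual from the additive fit to the sample. The residual-variance interval is $\bar y\pm c_\alpha s/\sqrt n$, where $c_\alpha$ is the upper $\alpha/2$ normal quantile.

Let $\cT^*$ be the cone of functions $t$ such that $\omega^*+\epsilon t\in\cT$ for all small $\epsilon>0$. The proof below shows that for each $\bm v$ in the range of $A$ there is a unique $t_{\bm v}\in\cT^*$ with $A(Qt_{\bm v})=\bm v$.

\begin{theorem}\label{thm:clt}
Under Condition \ref{c:pop}, $s^2\to V_0$ in probability and
\[
\sqrt n(\bar y-\theta^*)\overset d\longrightarrow\xi+\zeta,\qquad \zeta=\sum_zQ(z)m^\perp(z)\,t_{\bm\Gamma}(z),
\]
where $\xi\sim N(0,V_0)$ and $\bm\Gamma\sim N\{\bm 0,A\operatorname{diag}(\nu^*)A^\top\}$ are independent.
\end{theorem}

\begin{corollary}\label{cor:cover}
Under Condition \ref{c:pop}, if $V_0>0$, the residual-variance interval covers $\theta^*$ with limiting probability at most $1-\alpha$. If $\pi$ is constant, so that $\theta^*=\theta$, the limiting coverage is strictly below $1-\alpha$ whenever $m$ is not additive.
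\end{corollary}

With constant $\pi$, only the last $O_p(\sqrt n)$ interviews take place after a category has closed. These interviews are steered into particular cells, and they are numerous enough to move $\bar y$ by a multiple of its standard error. The term $\zeta$ records this effect.

\subsection{The unordered sample}

One might hope to remove the bias $\theta^*-\theta$ by a cleverer estimator. The last $K$ categories, one from each variable, always close together. Call a population \emph{regular} if there are no other ties, that is, if $\tau_1,\ldots,\tau_J$ take $J-K+1$ distinct values.

\begin{theorem}\label{thm:imposs}
Assume Conditions \ref{c:pop} and \ref{c:G}. Consider a regular population in the RP model for $G$ with $\theta^*\ne\theta$. For every $\epsilon>0$, there is a second population in that model, with the same margins and with mean within $\epsilon$ of $\theta^*$, such that the total variation distance between the two laws of the unordered sample $\{(z_i,y_i)\}$ tends to zero.

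Consequently, no estimator based on the margins and the unordered sample is consistent throughout the RP model. Any interval based on them with asymptotic coverage $1-\alpha$ throughout the model has length at least $|\theta-\theta^*|-\epsilon$ with probability at least $1-2\alpha-o(1)$ under the first population.
\end{theorem}

The proof also shows that such populations exist for every $G$ whenever two quota variables have more than one category.

\section{Calibration with the order of interviews}\label{sec:order}

We now allow a general covariate $\bm X$ and further calibration variables $\bb=\bb(\bm X)$ with known mean $\bar{\bb}$. Let $F$ be the law of $(\bm X,Y)$ among volunteers, and write $F(u)$ for the expectation of $u$ under $F$.

Let $O_i\subset\cZ$ be the set of open cells just before interview $i$. It can be computed from the quotas and $z_1,\ldots,z_{i-1}$. Given the earlier interviews, $(\bm x_i,y_i)$ has law $F(\cdot\mid O_i)$. The likelihood of the cells is therefore $\prod_iQ(z_i)/Q(O_i)$, and it can be maximized in closed form.

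Let $U_1\supset\cdots\supset U_\ell$ be the distinct sets among $O_1,\ldots,O_n$, let $U_{\ell+1}=\emptyset$, and let $S_h=U_h\setminus U_{h+1}$. Define
\begin{gather*}
D_h=\#\{i:z_i\in S_h\},\qquad R_h=\#\{i:z_i\in U_h\subseteq O_i\},\\
\hat a_h=D_h/R_h,\qquad\hat\Pi_h=\prod_{k<h}(1-\hat a_k).
\end{gather*}
The \emph{product-limit weights} are $d_i=\hat\Pi_h/R_h$ for $z_i\in S_h$. They sum to one. The proposed estimator is $\hat\theta=\sum_id_i\hat\omega_iy_i$, where
\begin{equation}\label{eq:est}
\hat{\bm\omega}=\argmin_{\omega_i>0}\sum_{i=1}^nd_iG(\omega_i)\quad\text{subject to}\quad\sum_{i=1}^nd_i\omega_i\bb_i=\bar{\bb}.
\end{equation}

For variance estimation, let $\hat{\bm\gamma}$ be the least squares coefficient of $y_i$ on $\bb_i$ with weights $d_i/G''(\hat\omega_i)$, and let $\hat u_i=\hat\omega_i(y_i-\bb_i^\top\hat{\bm\gamma})$. Let $\bar u_h$ and $\bar u_{>h}$ be the $d$-weighted averages of $\hat u_i$ over $S_h$ and over $U_{h+1}$. Set
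\begin{equation}\label{eq:var}
\hat V=n\sum_{h=1}^{\ell}\sum_{i:z_i\in S_h}d_i^2(\hat u_i-\bar u_h)^2
+n\sum_{h=1}^{\ell-1}\hat\Pi_h^2(\bar u_h-\bar u_{>h})^2\,\frac{\hat a_h(1-\hat a_h)}{R_h}.
\end{equation}
The second sum is of Greenwood type and accounts for the estimation of the weights. Write $f=g^{-1}$.

\begin{condition}\label{c:b}
(i) $\bb$ is bounded, its span contains the category indicators, and $F(\bb\bb^\top)$ is nonsingular. (ii) There is $\bm\lambda^*$ such that $\bb^\top\bm\lambda^*$ stays in a compact subset of the range of $g$ and $\omega=f(\bb^\top\bm\lambda^*)$ satisfies $F(\omega\bb)=\bar{\bb}$.
\end{condition}

Part (ii) says that the population calibration problem has a solution. By Section \ref{sec:setup}, it holds automatically when $\bb$ spans only the category indicators. The OR model is now $\E(Y\mid\bm X)=\bb^\top\bm\beta$, and the RP model is $g\{\PP(\delta=1)/\pi(\bm X)\}=\bb^\top\bm\lambda$.

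\begin{theorem}\label{thm:dr}
Under Conditions \ref{c:pop}--\ref{c:b}, if either the OR model or the RP model holds, then
\[
\sqrt n(\hat\theta-\theta)\overset d\longrightarrow N(0,V)\quad\text{and}\quad\hat V\overset p\longrightarrow V,
\]
where $V$ is given in (\ref{eq:V}). If $V>0$, the interval $\hat\theta\pm c_\alpha(\hat V/n)^{1/2}$ has limiting coverage $1-\alpha$. In the RP model, no regular estimator based on the ordered sample has asymptotic variance smaller than $V$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:dr} allows ties among the closing times, where $\bar y$ can have a non-normal limit. In particular, if $\pi$ is constant and $\bb$ spans only the category indicators, then $V=V_0$. The weights then remove $\zeta$, and $\hat\theta$ attains the variance that the residual formula attributes to $\bar y$.
\end{remark}

\section{High-dimensional quotas}\label{sec:hd}

We now let the number of categories grow with $n$. Define the worst-case error
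\[
\mathcal R_K(n,J)=\sup\E|\bar y-\theta^*|.
\]
The supremum is over populations satisfying Condition \ref{c:pop} with $K$ quota variables, at most $J$ categories, and $\max_z\omega^*(z)\le4$. The last restriction is an overlap condition. It says that the deterministic procedure screens at most four volunteers per interview. A quota variable may have a single category.

\begin{theorem}\label{thm:rate}
(a) There are absolute constants $c,C>0$ such that, for $2\le J\le n$,
\[
c\min\bigg\{\frac{J^{3/2}}{\sqrt n},\Big(\frac Jn\Big)^{1/4}\bigg\}\le\mathcal R_2(n,J)\le C\min\bigg\{\frac{J^{3/2}}{\sqrt n},\Big(\frac Jn\Big)^{1/4}\bigg\}.
\]
(b) For each $K\ge3$ there is $c_K>0$ such that, for $J\ge K$,
\[
c_K\min\Big\{1,\frac{2^{J/4}}{\sqrt n}\Big\}\le\mathcal R_K(n,J)\le\frac{1+2^{J-1}\sqrt{KJ}}{\sqrt n}.
\]
Both lower bounds hold for populations with $1/4\le\pi\le1$ and $\theta^*=\theta$.
\end{theorem}

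With two quota variables, the rate changes form at $J=n^{1/5}$ and tends to zero if and only if $J=o(n)$. With three or more, it tends to zero if $J\le(1/2-\epsilon)\log_2n$ and does not if $J\ge2\log_2n$. These errors arise even when the implicit RP model of quota sampling is exactly correct.

\begin{remark}
The failure in part (b) is not a bias. In the population constructed in the proof, with $J$ of order $\log n$, the mean $\bar y$ exceeds $\theta$ by a constant with probability at least $1/5$, and falls below $\theta$ by a constant with probability at least $1/5$. Two independent runs of the same survey then disagree by a constant with probability bounded away from zero.
\end{remark}

\begin{remark}
The order of the interviews also avoids this instability. Suppose that $Q\le C_0P$. By Chernoff's inequality, the first $\lfloor n/(2C_0)\rfloor$ volunteers are all interviewed, except with probability at most $\sum_j\exp(-n_j/6)$. For every $K$ and $J$, any guarantee for i.i.d.\ volunteers therefore applies to this initial segment, up to that probability.
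\end{remark}

\section{An example}\label{sec:example}

Let $Z$ be uniform on $\{-1,1\}^2$ and $Y=(1+Z_1Z_2)/2$, so that $\theta=1/2$. Let
\[
\pi(z)\propto(1+\epsilon_1z_1)(1+\epsilon_2z_2),\qquad 1>\epsilon_1\ge\epsilon_2\ge0.
\]
Without quotas, the mean of the volunteers has bias $\epsilon_1\epsilon_2/2$. With quotas, the category $z_1=1$ closes first and is divided in the ratio $(1+\epsilon_2):(1-\epsilon_2)$. The margins determine the other two cells, and $\theta^*-\theta=\epsilon_2/2$. Quotas thus turn a second-order bias into a first-order one.

For $(\epsilon_1,\epsilon_2)=(0.2,0.1)$, the bias rises from one percentage point to five. This population is regular, so Theorem \ref{thm:imposs} applies. Raking from the product-limit weights is consistent by Theorem \ref{thm:dr}.

Now let $\epsilon_1=\epsilon_2=0$, so that $V_0=1/4$. Write $t_{\bm\Gamma}=t_0+uz_1+vz_2+2\zeta z_1z_2$. Then $u$ and $v$ are independent standard normal variables. A function in $\cT$ attains its minimum on a whole row or column, which forces
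\[
2\zeta=\sgn(uv)\min(|u|,|v|).
\]
The limit of $\sqrt n(\bar y-\theta)$ is not normal, by Cram\'er's decomposition theorem. Since $\E\min(u^2,v^2)\approx0.363$, its variance exceeds $V_0$ by 36\%.

\section{Conclusion}\label{sec:conc}

Marginal quota sampling is a calibration method with an entropy of infinite order. This explains when it is consistent, why the residual-variance interval undercovers, and why its accuracy deteriorates so differently with two and with three quota variables. The practical conclusion is that quota surveys should release their quotas and the order of their interviews. With that information, doubly robust and efficient inference is available in closed form up to one calibration step.

Several questions remain. The constants in the two exponents of Theorem \ref{thm:rate}(b) do not match. The extremal populations have strongly associated quota variables, so typical errors may be much smaller than the worst case. Theorem \ref{thm:dr} keeps $J$ fixed, and an efficient version for growing $J$ is open. Finally, we have assumed that the law of the volunteers does not change during fieldwork. Time trends and interviewer effects would need a separate analysis.

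\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\begin{center}{\Large\bf Supplementary material}\end{center}

Throughout, $N_z(t)$ is the number of volunteers in cell $z$ who have arrived by time $t$. These are independent Poisson processes with rates $nQ(z)$, and $\hat N_z=N_z\{\hat T(z)\}$.

\section{Proof of Lemma \ref{lem:stab}}

Write $T(z)=\min_{j\in z}t_j$ and $T'(z)=\min_{j\in z}t'_j$. Put $s_j=\sgn(t_j-t'_j)$ and $u_j=\min(t_j,t'_j)$. For every $\bm\phi\in\mathbb R^J$,
\begin{equation}\label{eq:dual}
\sum_zQ(z)\{T(z)-T'(z)\}\sum_{j\in z}\phi_j=\bm\phi^\top\Delta\le\|\bm\phi\|_\infty\|\Delta\|_1.
\end{equation}
Consider a cell with $T(z)<T'(z)$; the reverse case is symmetric. Choose $j_0\in z$ with $t_{j_0}=T(z)$. Then $s_{j_0}=-1$ and $u_{j_0}=T(z)$. Every $j\in z$ with $s_j=1$ has $u_j=t'_j\ge T'(z)>u_{j_0}$.

Let $\rho_j\in\{1,\ldots,J\}$ be the rank of $u_j$ in increasing order, with ties broken arbitrarily, and take $\phi_j=s_j2^{J-\rho_j}$. All positive terms of $\sum_{j\in z}\phi_j$ have rank above $\rho_{j_0}$, so they total at most $2^{J-\rho_{j_0}}-1$. Hence $\sum_{j\in z}\phi_j\le-1$. The left side of (\ref{eq:dual}) is then at least $\sum_zQ|T-T'|$, which proves the first bound.

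If $K=2$, there is at most one positive term. The same argument works with $\phi_j=s_j(J+1-\rho_j)$ and gives the second bound.

For the third, take $\phi_j=s_j\chi(u_j)$ with $\chi(u)=(L-u)_+$. Since $T,T'\ge0$, all $u_j\ge0$ and $\|\bm\phi\|_\infty\le L$. In the cell above, $\sum_{j\in z}\phi_j\le-\chi\{T(z)\}+\chi\{T'(z)\}$. So every summand in (\ref{eq:dual}) is at least $Q|T-T'|\,|\chi(T)-\chi(T')|$. This is nonnegative, and equals $Q(T-T')^2$ when $T'<T\le L$. \qed

\section{Proof of Theorem \ref{thm:limit}}

\emph{Part (a).} Let $\varphi(z,y)$ be bounded. The sum of $\varphi$ over the interviews up to time $t$, minus $n\sum_zQ(z)\E(\varphi\mid Z=z)\min\{t,\hat T(z)\}$, is a square-integrable martingale. Its terminal value has mean zero and second moment $\E\sum_i\varphi(z_i,y_i)^2$. Taking for $\varphi$ a cell indicator, a category indicator and $y$ gives
\[
\E W(z)^2\le n,\qquad\E(AW)_j^2=n_j,\qquad\E\Big|\bar y-\sum_zQm\hat T\Big|\le n^{-1/2}.
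\]
By (\ref{eq:key}), $\Delta=A\{Q(\hat T-\omega^*)\}=-AW/n$. Since $\sum_jn_j=Kn$,
\begin{equation}\label{eq:basic}
\E\|\Delta\|_1\le(KJ/n)^{1/2},\qquad\E|\bar y-\theta^*|\le n^{-1/2}+\E\sum_zQ|\hat T-\omega^*|.
\end{equation}
Lemma \ref{lem:stab} now gives $\hat T-\omega^*=O_p(n^{-1/2})$, and part (a) follows.

\emph{Part (b).} Minimize $\sum_zQ\omega^{-r}$ under the relaxed constraints $A(Q\omega)\le\bm p$. If some constraint were slack at the minimizer, the total mass would be below one. Every quota variable would then have a slack category, and the weight of the cell formed by these categories could be increased. So the minimizer $\omega_r$ also solves (\ref{eq:gec}).

The Karush--Kuhn--Tucker conditions give $\omega_r(z)^{-(r+1)}=\sum_{j\in z}\lambda_j$ with all $\lambda_j\ge0$. The function $T_r(z)=(\max_{j\in z}\lambda_j)^{-1/(r+1)}$ lies in $\cT$ and satisfies $\omega_r\le T_r\le K^{1/(r+1)}\omega_r$. Hence $A(QT_r)\to\bm p$. By Lemma \ref{lem:stab}, $T_r\to\omega^*$, and so $\omega_r\to\omega^*$.

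\emph{Part (c).} If $m$ is additive, then $\theta^*=\theta$ because $A\nu^*=AP$. Otherwise there is a positive $\nu$ near $P$ with $A\nu=\bm p$ and $\sum_z\nu m\ne\theta$. Taking $\pi\propto\nu/P$ gives $Q=\nu$, $\omega^*=1$ and $\theta^*\ne\theta$.

Next, $\theta^*=\theta$ for all $m$ if and only if $\omega^*=P/Q$. By uniqueness in (\ref{eq:maxmin}), this holds if and only if $P/Q\in\cT$. Since $P/Q\propto1/\pi$, this is the stated form of $\pi$.

\emph{Part (d).} Suppose that $P/Q=\min_{j\in z}t_j$ and $g(P/Q)=\sum_{j\in z}\beta_j$. Let $j_0$ minimize $t_j$. Then $P/Q$ is constant on the cells containing $j_0$. So $\beta_j$ is constant within every quota variable other than that of $j_0$, and $\pi$ depends on at most one variable. Now apply part (c). \qed

\section{Proofs of Theorem \ref{thm:clt} and Corollary \ref{cor:cover}}

The set $\cT$ is the image of a piecewise linear map, so it is a finite union of closed polyhedral cones. It therefore coincides with $\omega^*+\cT^*$ in a neighborhood of $\omega^*$.

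Let $\bm v$ be in the range of $A$. For small $\epsilon$, the vector $\bm p+\epsilon\bm v$ is positive and has the same total for each quota variable. Deterministic filling gives $T_\epsilon\in\cT$ with $A(QT_\epsilon)=\bm p+\epsilon\bm v$, and $T_\epsilon\to\omega^*$ by Lemma \ref{lem:stab}. Thus $t_{\bm v}=(T_\epsilon-\omega^*)/\epsilon$ lies in $\cT^*$ and solves $A(Qt_{\bm v})=\bm v$. Lemma \ref{lem:stab}, applied to $\omega^*+\epsilon t$ and $\omega^*+\epsilon t'$ for $t,t'\in\cT^*$, shows that $t_{\bm v}$ is unique and Lipschitz in $\bm v$. The map $\bm v\mapsto t_{\bm v}$ is onto $\cT^*$.

By (\ref{eq:key}) and Theorem \ref{thm:limit}(a), with probability tending to one,
\[
\sqrt n(\hat T-\omega^*)=t_{\bm v_n},\qquad\bm v_n=-AW/\sqrt n.
\]
The functions $\hat N/n$ and $\nu^*$ have the same margins, so the additive part of $m$ cancels from their difference. On the same event,
\[
\sqrt n(\bar y-\theta^*)=\frac1{\sqrt n}\sum_i\{y_i-m(z_i)\}+\frac1{\sqrt n}\sum_zm^\perp W+\sum_zQm^\perp t_{\bm v_n}.
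\]
The functional central limit theorem for the $N_z$, together with $\hat T\to\omega^*$, gives $W/\sqrt n\to N\{\bm 0,\operatorname{diag}(\nu^*)\}$ in distribution. Given the cells and the arrival times, the $y_i$ are independent. So the first term converges jointly to an independent $N(0,\sum_z\nu^*\sigma^2)$ variable.

The normal equations $A(\nu^*m^\perp)=\bm 0$ make the limit of the second term independent of the limit of $\bm v_n$. The continuous mapping theorem gives the stated limit. The law of large numbers within cells gives $s^2\to V_0$.

For the corollary, $\PP(|\xi+x|\le c_\alpha\sqrt{V_0})<1-\alpha$ for every $x\ne0$. The limiting coverage is therefore at most $1-\alpha$, with equality only if $\zeta=0$ almost surely. Since $\bm\Gamma$ has full support in the range of $A$, equality requires $\sum_zQm^\perp t=0$ for all $t\in\cT^*$.

If $\pi$ is constant, then $\omega^*=1$. The cone $\cT$ is invariant under adding constants, so $\cT^*=\cT$. It contains the indicator of each cell $z_0$, obtained from $t_j=1\{j\in z_0\}$. Equality therefore forces $m^\perp=0$. \qed

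\section{Proof of Theorem \ref{thm:imposs}}

Let $\ell=J-K+1$. Let $j_1,\ldots,j_{\ell-1}$ be the first categories to close in the deterministic procedure, in order, and let $j_\ell$ be any one of the last $K$. Let $S_1^*,\ldots,S_\ell^*$ be the level sets of $\omega^*$ in increasing order. Then $S_h^*$ consists of the cells that contain $j_h$ and none of $j_1,\ldots,j_{h-1}$ when $h<\ell$, and $S^*_\ell$ is a single cell.

We have $\hat\tau_j=\max_{z\ni j}\hat T(z)$ and $\tau_j=\max_{z\ni j}\omega^*(z)$. By Theorem \ref{thm:limit}(a) and regularity, the actual closing order is the deterministic one with probability tending to one.

On that event the unordered sample is obtained as follows. For $h=1,\ldots,\ell$ in turn, take the volunteers in $S_h^*$ in their order of arrival until category $j_h$ has at least $n_{j_h}$ units. The sequences of volunteers in the different $S_h^*$ are independent i.i.d.\ sequences. The law of this construction thus depends only on the quotas, the closing order, the conditional laws $Q(\cdot\mid S_h^*)$, and the law of $Y$ given $Z$.

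For $\eta>0$, define
\[
Q_\eta\propto\frac{\nu^*}{1+\eta\omega^*},\qquad P_\eta=Q_\eta\,\omega_{Q_\eta},\qquad\pi_\eta\propto1/\omega_{Q_\eta},
\]
and keep the law of $Y$ given $Z$. This population has margins $\bm p$ and volunteer law $Q_\eta$, and it satisfies the RP model. Its max-min calibration is proportional to $1+\eta\omega^*$, so it is regular with the same closing order. Also, $Q_\eta/Q$ is constant on each $S_h^*$. The construction above therefore has the same law for the two populations, and the total variation distance tends to zero.

As $\eta\to0$, we have $Q_\eta\to\nu^*$ and $\omega_{Q_\eta}\to\omega_{\nu^*}=1$. So the mean of the second population tends to $\theta^*$. A consistent estimator would converge to both means under the first population. A valid interval would contain both with probability at least $1-2\alpha-o(1)$.

It remains to show that such populations exist. Choose positive $t_j$ that are distinct, except that the largest value is shared by one category from each variable. Put $T(z)=\min_{j\in z}t_j$. For a positive $\nu$ with margins $\bm p$, take $Q\propto\nu/T$ and $P=Q\omega_Q$. This population is regular, satisfies the RP model, and has $\nu^*=\nu$. If two variables have more than one category, $T$ depends on both. The argument for Theorem \ref{thm:limit}(d) then shows that $P\ne\nu$, so $\theta\ne\theta^*$ for some $m$. \qed

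\section{Proof of Theorem \ref{thm:dr}}

\emph{Step 1: the open sets.} For a nonempty $U\subseteq\cZ$, the set of open cells equals $U$ during the time interval $(\max_{U^c}\hat T,\min_U\hat T]$, where an empty maximum is zero. Theorem \ref{thm:limit}(a) and the functional law of large numbers give
\[
n^{-1}\#\{i:O_i=U\}\overset p\longrightarrow\kappa(U):=Q(U)\Big(\min_U\omega^*-\max_{U^c}\omega^*\Big)_+.
\]
Here $\kappa(\cZ)>0$ and $\sum_U\kappa(U)Q(z\mid U)=\nu^*(z)$.

\emph{Step 2: the product-limit weights.} In terms of $a_h=Q(S_h\mid U_h)$, the likelihood factors as
\begin{equation}\label{eq:fact}
\prod_i\frac{Q(z_i)}{Q(O_i)}=\prod_{h<\ell}a_h^{D_h}(1-a_h)^{R_h-D_h}\prod_{h\le\ell}\ \prod_{i:z_i\in S_h}Q(z_i\mid S_h).
\end{equation}
It is maximized by $\hat a_h$ and the empirical laws within the $S_h$, that is, by $\hat Q(z)=\sum_{i:z_i=z}d_i$.

Alternatively, write $Q(z)\propto\exp\{\bm\eta^\top\bm e(z)\}$, where $\bm e(z)$ lists the indicators of all cells but one. The log-likelihood is concave in $\bm\eta$. Its score at the truth is $\sum_i\{\bm e(z_i)-F(\bm e\mid O_i)\}$, a martingale with bounded increments. By Step 1, its Hessian divided by $-n$ converges locally uniformly to a continuous limit, whose value at the truth is
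\[
\cI=\sum_U\kappa(U)\Cov_F(\bm e\mid U).
\]
This matrix is positive definite because $\kappa(\cZ)>0$. So an interior maximizer $\hat{\bm\eta}$ exists with probability tending to one, it corresponds to $\hat Q$, and
\[
\sqrt n(\hat{\bm\eta}-\bm\eta)=\cI^{-1}n^{-1/2}\sum_i\{\bm e(z_i)-F(\bm e\mid O_i)\}+o_p(1).
\]

Let $\hat F$ put mass $d_i$ on $(\bm x_i,y_i)$. For a bounded $u(\bm x,y)$, put $u_0(z)=F(u\mid z)$, $\bm c=\Cov_F(\bm e,u_0)$ and
\[
\psi=\{u-u_0(z)\}/\omega^*(z)+\bm c^\top\cI^{-1}\bm e(z).
\]
Since $d_i=\hat Q(z_i)/\hat N_{z_i}$,
\[
(\hat F-F)(u)=\sum_z\frac{\hat Q(z)}{\hat N_z}\sum_{i:z_i=z}\{u(\bm x_i,y_i)-u_0(z)\}+\sum_z(\hat Q-Q)u_0.
\]
Here $n\hat Q(z)/\hat N_z\to1/\omega^*(z)$, and the gradient of $\sum_zQu_0$ in $\bm\eta$ is $\bm c$. Therefore
\begin{equation}\label{eq:lin}
\sqrt n(\hat F-F)(u)=n^{-1/2}\sum_i\{\psi(\bm x_i,y_i)-F(\psi\mid O_i)\}+o_p(1).
\end{equation}
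Write $\langle s,s'\rangle=\sum_U\kappa(U)\Cov_F(s,s'\mid U)$. By the martingale central limit theorem, (\ref{eq:lin}) converges to a centered normal law with variance
\begin{equation}\label{eq:V}
V=\langle\psi,\psi\rangle=\sum_z\frac{Q(z)}{\omega^*(z)}\Var_F(u\mid z)+\bm c^\top\cI^{-1}\bm c.
\end{equation}

\emph{Step 3: calibration.} By (\ref{eq:lin}), $\hat F(\omega\bb)=\bar{\bb}+O_p(n^{-1/2})$. The Jacobian $\hat F\{f'(\bb^\top\bm\lambda)\bb\bb^\top\}$ is equicontinuous near $\bm\lambda^*$ and converges there uniformly to a positive definite limit. So $\hat F\{f(\bb^\top\bm\lambda)\bb\}=\bar{\bb}$ has a root $\hat{\bm\lambda}=\bm\lambda^*+O_p(n^{-1/2})$. By convexity, $\hat\omega_i=f(\bb_i^\top\hat{\bm\lambda})$ solves (\ref{eq:est}).

Define $\bm\gamma$ by $F\{f'(\bb^\top\bm\lambda^*)(y-\bb^\top\bm\gamma)\bb\}=\bm 0$, and from now on let $u=\omega(y-\bb^\top\bm\gamma)$. The constraint in (\ref{eq:est}) gives
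\[
\hat\theta=\bar{\bb}^\top\bm\gamma+\hat F\{f(\bb^\top\hat{\bm\lambda})(y-\bb^\top\bm\gamma)\}.
\]
By the choice of $\bm\gamma$, the derivative of the last term in $\bm\lambda$ is $o_p(1)$ between $\bm\lambda^*$ and $\hat{\bm\lambda}$. Hence
\[
\hat\theta-F(\omega y)=(\hat F-F)(u)+o_p(n^{-1/2}).
\]

Under the OR model, $F(\omega y)=F(\omega\bb)^\top\bm\beta=\theta$. Under the RP model, $\PP(\delta=1)/\pi$ solves the population calibration equation. That solution is unique because $f$ is strictly increasing. So $\omega=\PP(\delta=1)/\pi$, and again $F(\omega y)=\theta$. This proves asymptotic normality, with $V$ given by (\ref{eq:V}) for this $u$.

\emph{Step 4: the variance estimator.} Since $f'(\bb_i^\top\hat{\bm\lambda})=1/G''(\hat\omega_i)$, we have $\hat{\bm\gamma}\to\bm\gamma$ and $\max_i|\hat u_i-u(\bm x_i,y_i)|\to0$ in probability. Let $\hat u_0(z)$ be the mean of $\hat u_i$ in cell $z$. Split the first sum in (\ref{eq:var}) into variation within cells and variation between cells. The part within cells converges to the first term of (\ref{eq:V}). The part between cells is
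\[
n\sum_h\hat Q(S_h)^2D_h^{-1}\Var_{\hat Q}(\hat u_0\mid S_h).
\]
The derivative of $Q\mapsto\sum_zQ\hat u_0$ in $a_h$, at $\hat Q$, is $\hat\Pi_h(\bar u_h-\bar u_{>h})$. So the last display plus the second sum in (\ref{eq:var}) is $n$ times the delta-method variance of this map, computed from the observed information in the parametrization (\ref{eq:fact}). At an interior maximum, that variance does not depend on the parametrization. Computed in $\bm\eta$, it converges to $\bm c^\top\cI^{-1}\bm c$ by Step 2. Thus $\hat V\to V$.

\emph{Step 5: efficiency.} Let $s(\bm x,y)$ be bounded with $F(s)=0$, and let $dF_n=(1+n^{-1/2}s)\,dF$. By the implicit function theorem, the calibration equation under $F_n$ has a solution $\omega_n$ near $\omega$. The population with law $\omega_n\,dF_n$ and propensity proportional to $1/\omega_n$ satisfies the RP model. It has volunteer law $F_n$ and the same $\bar{\bb}$ and quotas. As in Step 3, its mean is $\theta+n^{-1/2}F(us)+o(n^{-1/2})$.

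The log-likelihood ratio of the ordered sample is
\[
\sum_i\log\frac{1+n^{-1/2}s(\bm x_i,y_i)}{1+n^{-1/2}F(s\mid O_i)}=n^{-1/2}\sum_i\{s(\bm x_i,y_i)-F(s\mid O_i)\}-\tfrac12\langle s,s\rangle+o_p(1).
\]
The model is therefore locally asymptotically normal with inner product $\langle\cdot,\cdot\rangle$. Write $F(s\mid z)=\text{const}+\bm a^\top\bm e(z)$. Then Step 1 gives
\[
\langle\psi,s\rangle=\sum_zQ(z)\Cov_F(u,s\mid z)+\bm c^\top\bm a=F(us).
\]
So the bounded function $\psi$ represents the derivative of the mean. By the convolution theorem \citep[Theorem 3.11.2]{vw1996}, the limit law of any regular estimator is $N(0,\langle\psi,\psi\rangle)$ convolved with another law. \qed

\section{Proof of Theorem \ref{thm:rate}}

\subsection{Upper bounds}

The bound in (b) follows from (\ref{eq:basic}) and the first bound of Lemma \ref{lem:stab}. For $K=2$, the second bound of the lemma gives $\E\sum_zQ|\hat T-\omega^*|\le J(2J/n)^{1/2}$. Also, $\E\sum_zQ(\hat T-\omega^*)=0$ by (\ref{eq:key}). Jensen's inequality and the third bound, with $L=4$, give
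\[
\E\sum_zQ|\hat T-\omega^*|=2\,\E\sum_zQ(\omega^*-\hat T)_+\le2(4\,\E\|\Delta\|_1)^{1/2}\le4(2J/n)^{1/4}.
\]
Together with (\ref{eq:basic}), this proves the upper bound in (a).

\subsection{Tools for the lower bounds}

An outcome that is Bernoulli$(1/2)$ and independent of everything else gives $\mathcal R_K\ge cn^{-1/2}$. This covers the cases where $J$ or $n$ is bounded.

Otherwise we specify integers $w_z\ge0$ with sum $n$ and times $t_j\in[1,4]$. Cells not mentioned have $w_z=0$. Put $n_j=\sum_{z\ni j}w_z$, $T(z)=\min_{j\in z}t_j$, and
\[
P_\eta(z)=(1-\eta)\frac{w_z}n+\eta\prod_{j\in z}\frac{n_j}n,\qquad\pi=1/T.
\]
For $0<\eta<1$, this population satisfies Condition \ref{c:pop}. It has $\omega^*=\PP(\delta=1)\,T\le4$ and $\theta^*=\theta$.

Rescale time so that volunteers arrive in cell $z$ at rate $nP_\eta(z)/T(z)$. As $\eta\to0$, the arrivals on $[0,5]$ can be coupled, with probability tending to one, to those for $\eta=0$. We therefore analyze $\eta=0$ up to time $5$, where the rates are $w_z/T(z)$. We use two facts.

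\emph{Fact 1.} Suppose that times $\sigma_j$ satisfy $\sum_{z\ni j}N_z(\min_{k\in z}\sigma_k)=n_j$ for all $j$. Then the quota sample consists of the arrivals in each cell $z$ up to time $\min_{k\in z}\sigma_k$.

Indeed, call these arrivals selected, and use induction over the arrivals. A selected arrival finds its categories open, because the selected set respects the quotas. An unselected arrival comes after $\sigma_j$ for one of its categories $j$. All $n_j$ selected members of $j$ have then been interviewed, so it is turned away.

\emph{Fact 2.} For $0<\epsilon\le1/100$, call cell $z$ \emph{$\epsilon$-punctual} if
\[
N_z\{(1-2\epsilon)T(z)\}<(1-\epsilon)w_z\quad\text{and}\quad N_z\{(1+2\epsilon)T(z)\}\ge(1+\epsilon)w_z.
\]
By Bernstein's inequality, this fails with probability at most $2\exp(-\epsilon^2w_z/3)$. In an $\epsilon$-punctual cell, arrival number $k$ occurs within $2\epsilon T(z)$ of $T(z)$ whenever $|k-w_z|\le\epsilon w_z$.

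Below, $\Lambda_0$ is a sufficiently large absolute integer.

\subsection{Two quota variables}

The construction uses ties to create systematic errors, and a chain of categories to add them up. Fix integers $w,L\ge1$ with $\Lambda=\sqrt w/L^2\ge\Lambda_0$.

\emph{One block.} A block has rows $\mathsf a_l,\mathsf v_l$ and columns $\mathsf b_l,\mathsf u_l$ for $1\le l\le L$. It has one more row and one more column, both denoted $*$, and we set $\mathsf a_{L+1}=*$. The cells
\[
\mathsf g_l=(\mathsf v_l,\mathsf u_l),\quad\mathsf g'_l=(\mathsf v_l,*),\quad\mathsf h_l=(\mathsf a_l,\mathsf u_l),\quad\mathsf e_l=(\mathsf a_l,\mathsf b_l),\quad\mathsf f_l=(\mathsf a_{l+1},\mathsf b_l)
\]
have mass $w$, and $\mathsf o=(*,*)$ has mass $Lw$. The times are
\[
t_{\mathsf u_l}=t_{\mathsf v_l}=1,\qquad t_{\mathsf a_l}=2+\frac{2l-1}{2L},\qquad t_{\mathsf b_l}=2+\frac lL,\qquad t_*=4.
\]
The block has mass $6Lw$ and $4L+2$ categories.

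\emph{The ties.} Consider $\mathsf g_l,\mathsf g'_l,\mathsf h_l$ in isolation, with only the quotas $2w$ for $\mathsf v_l$ and $\mathsf u_l$. Let $B_1$ be the number of $\mathsf g_l$ arrivals among the first $2w$ arrivals in $\mathsf g_l\cup\mathsf g'_l$. Define $B_2$ likewise from $\mathsf g_l\cup\mathsf h_l$. Both are binomial$(2w,1/2)$. The three cells end with counts $w-\xi_l$, $w+\xi_l$ and $w+\xi_l$, where $\xi_l=w-\min(B_1,B_2)$. The $\xi_l$ are i.i.d., with $|\xi_l|\le w$ and $\E\xi_l=\E|B_1-B_2|/2$.

As $w\to\infty$, both stopping times tend to one, and the functional central limit theorem gives
\[
\frac{2(B_1-B_2)}{\sqrt w}=\frac{N_{\mathsf h_l}(1)-N_{\mathsf g'_l}(1)}{\sqrt w}+o_p(1)\overset d\longrightarrow N(0,2).
\]
Since $\E|N(0,2)|>1$, Fatou's lemma gives $\E\xi_l\ge\sqrt w/4$ for $w\ge\Lambda_0^2$. Hoeffding's lemma gives $\E\exp(|\xi_l|/\sqrt w)\le4e^{1/4}<e^2$.

\emph{The chain.} Let $\epsilon=1/(100L)$. Call the block good if $\sum_l|\xi_l|\le\epsilon w$ and all its cells are $\epsilon$-punctual. Markov's inequality and Fact 2 give
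\[
\PP(\text{not good})\le\exp\Big(2L-\frac{\Lambda L}{100}\Big)+12L\exp\Big(-\frac{\Lambda^2L^2}{30000}\Big)\le\frac1{64\Lambda L^2}=\frac1{64\sqrt w}.
\]

Put $\Sigma_l=\xi_1+\cdots+\xi_l$. In a good block, choose the times in Fact 1 as follows. Let $\sigma_{\mathsf u_l},\sigma_{\mathsf v_l}$ be the closing times in isolation. Let $\sigma_{\mathsf a_l}$ be the time of arrival number $w-\Sigma_l$ in $\mathsf e_l$, and $\sigma_{\mathsf b_l}$ the time of arrival number $w+\Sigma_l$ in $\mathsf f_l$. For both categories $*$, let $\sigma_*$ be the time of arrival number $Lw-\Sigma_L$ in $\mathsf o$.

By Fact 2, $\sigma_{\mathsf u_l}$ and $\sigma_{\mathsf v_l}$ are at most $1.02$. The times $\sigma_{\mathsf a_l}$ and $\sigma_{\mathsf b_l}$ are within $0.06/L$ of $t_{\mathsf a_l}$ and $t_{\mathsf b_l}$, and $3.9<\sigma_*<5$. Hence
\[
\max_l\max(\sigma_{\mathsf u_l},\sigma_{\mathsf v_l})<\sigma_{\mathsf a_1}<\sigma_{\mathsf b_1}<\sigma_{\mathsf a_2}<\cdots<\sigma_{\mathsf b_L}<\sigma_*.
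\]
The selected counts in $\mathsf g_l,\mathsf g'_l,\mathsf h_l,\mathsf e_l,\mathsf f_l,\mathsf o$ are therefore
\[
w-\xi_l,\quad w+\xi_l,\quad w+\xi_l,\quad w-\Sigma_l,\quad w+\Sigma_l,\quad Lw-\Sigma_L.
\]
These meet every quota of the block, so by Fact 1 they are the actual counts.

Let $C_{\mathsf e}$ be the total count in the cells $\mathsf e_l$. In a good block, it equals $Lw-\sum_l\Sigma_l$, whose mean is at most $Lw-L^2\sqrt w/8$. In any block, the two quantities differ by at most $4L^2w$. Hence
\[
\limsup_{\eta\to0}\E C_{\mathsf e}\le Lw-\frac{L^2\sqrt w}8+\frac{4L^2w}{64\sqrt w}=Lw-\frac{L^2\sqrt w}{16}.
\]

\emph{Choice of parameters.} Assume $J\ge8$ and $n\ge6\Lambda_0^2$, and set
\begin{gather*}
I=\min\bigg\{\Big\lfloor\frac{J-2}6\Big\rfloor,\Big\lfloor\frac n{6\Lambda_0^2}\Big\rfloor\bigg\},\qquad w=\Big\lfloor\frac n{6I}\Big\rfloor,\\
L=\min\big\{I,\lfloor w^{1/4}\Lambda_0^{-1/2}\rfloor\big\},\qquad B=\lfloor I/L\rfloor.
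\end{gather*}
Use $B$ blocks with disjoint categories. Place any remaining mass in one further cell, with its own row and column and time $4$. This uses at most $J$ categories, and for $\eta=0$ the blocks evolve independently.

Let $Y$ be the indicator of the cells $\mathsf e_l$ of all blocks. Since $BL\ge I/2$ and $n\le12Iw$,
\[
\mathcal R_2(n,J)\ge\frac{BL^2\sqrt w}{16n}\ge\frac L{384\sqrt w}.
\]
As $J\le n$, we have $I\asymp J$, $w\asymp n/J$ and $L\asymp\min(J,w^{1/4})$. This is the lower bound in (a).

\subsection{Three or more quota variables}

The construction doubles a single binomial fluctuation at each of $L$ levels. We describe $K=3$. For larger $K$, add $K-3$ variables that each have the single category $*$.

Let $L\ge0$ be the largest integer with $3L+K+3\le J$ and $2^{3L/2}\le n/(52\Lambda_0^2)$. If there is none, $J$ or $n$ is bounded. Put
\[
w=\lfloor n2^{-L/2}/26\rfloor,\qquad w_l=\lceil w2^{l/2}\rceil,\qquad\rho_l=2^{(l-L)/2},\qquad\Lambda=(w2^{-L})^{1/2}.
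\]
Then $w\ge n2^{-L/2}/52$ and $\Lambda\ge\Lambda_0$.

The three variables have categories $\mathsf a_l$, $\mathsf b_l$ and $\mathsf c_l$ for $0\le l\le L$, and one category $*$ each. Set $\mathsf a_{L+1}=*$. The cells
\[
\mathsf e_l=(\mathsf a_l,\mathsf b_l,\mathsf c_l),\qquad\mathsf f_l=(\mathsf a_{l+1},\mathsf b_l,*),\qquad\mathsf g_l=(\mathsf a_{l+1},*,\mathsf c_l)
\]
have mass $w_l$, and $\mathsf e'=(\mathsf a_0,*,*)$ has mass $w$. These masses total at most $22w2^{L/2}$. The cell $\mathsf o=(*,*,*)$ receives the remainder $w_{\mathsf o}\ge4w2^{L/2}$. The times are
\[
t_{\mathsf a_l}=1+\rho_l,\qquad t_{\mathsf b_l}=t_{\mathsf c_l}=1+1.2\rho_l,\qquad t_*=4.
\]

Let $w+\xi$ be the number of $\mathsf e_0$ arrivals among the first $2w$ arrivals in $\mathsf e_0\cup\mathsf e'$. It is binomial$(2w,1/2)$. Consider the counts
\begin{equation}\label{eq:counts}
\mathsf e':\ w-\xi,\qquad\mathsf e_l:\ w_l+2^l\xi,\qquad\mathsf f_l,\mathsf g_l:\ w_l-2^l\xi,\qquad\mathsf o:\ w_{\mathsf o}+2^{L+1}\xi.
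\end{equation}
They meet every quota. In $\mathsf b_l$ and $\mathsf c_l$, the deviations $2^l\xi$ and $-2^l\xi$ cancel. In $\mathsf a_0$, the deviations $\xi$ and $-\xi$ cancel. In $\mathsf a_{l+1}$, two deviations $-2^l\xi$ cancel $2^{l+1}\xi$. The total is $n$, so the categories $*$ are met as well.

Let $\epsilon_l=\rho_l/100$. Let $\mathcal E$ be the event that $|\xi|\le\Lambda\sqrt w/100$, the cells $\mathsf e_l,\mathsf f_l,\mathsf g_l$ are $\epsilon_l$-punctual, $\mathsf e'$ is $\epsilon_0$-punctual, and $\mathsf o$ is $(1/100)$-punctual. Since $\epsilon_l^2w_l\ge\Lambda^22^{3l/2}/10^4$, Hoeffding's inequality and Fact 2 give
\[
\PP(\mathcal E^c)\le2\exp(-\Lambda^2/10^4)+10\sum_{l\ge0}\exp(-\Lambda^22^{3l/2}/30000)\le1/20.
\]
On $\mathcal E$, we have $2^l|\xi|\le\epsilon_lw_l$ and $2^{L+1}|\xi|\le w_{\mathsf o}/100$.

Let $\sigma_{\mathsf a_0}$ be the time of arrival number $2w$ in $\mathsf e_0\cup\mathsf e'$. Let $\sigma_{\mathsf a_l}$ for $l\ge1$, and $\sigma_{\mathsf b_l},\sigma_{\mathsf c_l},\sigma_*$, be the times at which $\mathsf e_l,\mathsf f_l,\mathsf g_l,\mathsf o$ reach their counts in (\ref{eq:counts}). By Fact 2, on $\mathcal E$ each time of level $l$ is within $\rho_l/20$ of its value $t_j$, and $3.9<\sigma_*<5$. Since $\rho_{l+1}=\sqrt2\rho_l$,
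\[
\sigma_{\mathsf a_l}<\min(\sigma_{\mathsf b_l},\sigma_{\mathsf c_l})\le\max(\sigma_{\mathsf b_l},\sigma_{\mathsf c_l})<\sigma_{\mathsf a_{l+1}},\qquad0\le l\le L.
\]
By Fact 1, the actual counts on $\mathcal E$ are those in (\ref{eq:counts}).

Let $Y$ be the indicator of $\mathsf e_L$. On $\mathcal E$, we have $\bar y-w_L/n=2^L\xi/n$, and $\theta\to w_L/n$ as $\eta\to0$. By the central limit theorem, each of the events $\xi\ge\sqrt w/4$ and $\xi\le-\sqrt w/4$ has probability at least $0.3$. So for small $\eta$, each of the events
\[
\bar y-\theta\ge\frac{2^L\sqrt w}{5n}\qquad\text{and}\qquad\bar y-\theta\le-\frac{2^L\sqrt w}{5n}
\]
has probability at least $1/5$. Finally, $2^L\sqrt w/n\ge2^{3L/4}/\sqrt{52n}$. By the maximality of $L$, this is at least a constant depending on $K$ times $\min\{1,2^{J/4}/\sqrt n\}$. This proves the lower bound in (b). \qed

\end{document}
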